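\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}

\title{Instability of Bondi accretion onto Damour--Solodukhin wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steady accretion onto the Damour--Solodukhin wormhole (DSWH) has recently been found to reproduce accretion onto a Schwarzschild black hole (SBH) even when the deformation parameter $\lambda$ is not small. For a fluid with $p=\omega\rho$, $0<\omega<1$, the profiles agree down to the throat if $\lambda\le\lambda_c=\sqrt{(1-\omega)/(4\omega)}$. We prove that this flow is nonlinearly unstable for every $0<\lambda<\lambda_c$. If the far end of the wormhole is empty, an arbitrarily small density excess just behind the throat produces a shock that comes back through the throat against the supersonic inflow. The shock reaches every radius inside the sonic sphere within an explicitly bounded time, and its strength has a lower bound independent of the size of the perturbation. In this setting, mimicry that is both exact and radially stable occurs only at $\lambda=\lambda_c$.
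\end{abstract}

\section{Introduction}

The theory of spherical accretion goes back to Bondi \cite{Bondi}, whose transonic solution was extended to the SBH by Michel \cite{Michel}. Moncrief \cite{Moncrief} showed that the Michel flow is linearly stable. Its explicit form for a linear equation of state is reviewed in \cite{BDE}, and other static black holes are treated in \cite{CS}. In these solutions the fluid crosses a horizon and has no further influence on the exterior.

A wormhole has no such absorbing surface. In the simulations of Combi et al.\ \cite{Combi}, bound plasma from a torus collects in the throat of a Simpson--Visser wormhole and drives a wind on the other side. Bondi flow is unbound and can pass through steadily, as in the solution of Takahashi and Nakashi \cite{TN} for the Ellis--Bronnikov wormhole.

The DSWH \cite{DS} was introduced as a foil for the SBH at very small $\lambda$. Yusupova, Karimov and Bhattacharya \cite{YKB} compared the accretion profiles of the two objects and concluded that the mimicry persists up to $\lambda\sim1$. Alencar et al.\ \cite{Alencar} refined that calculation by distinguishing the energy density from the conserved particle density. They found that the density profile does not depend on $\lambda$ at all, and that a sonic point lies outside the throat when $0<\omega<(1+4\lambda^2)^{-1}$, that is, when
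\begin{equation}\label{lc}
\lambda<\lambda_c=\sqrt{\frac{1-\omega}{4\omega}} .
\end{equation}
Both analyses are stationary.

Here we study the time-dependent flow on both sides of the throat and prove that the mimicking solution is unstable in the whole range (\ref{lc}). The mechanism has a classical counterpart. The wormhole acts on the fluid as a duct with two equal constrictions, and gas that has been shocked between them cannot pass the second at the original rate, as is familiar from supersonic wind tunnels \cite{LR}. Kantrowitz \cite{Kantrowitz} argued from weak-wave theory that compression pulses are trapped where a flow decelerates to the speed of sound. Rigorous nozzle theory covers perturbations of standing shocks, which are unstable in a narrowing duct and stable in a widening one \cite{Liu,RXX}, and of accelerating sonic transitions \cite{OS}. Our problem needs a different argument, because a shock must be followed from vanishing to finite strength through both kinds of duct. We use a free energy that decreases for perturbations of any size.

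The fluid is a spherically symmetric test fluid with $p=\omega\rho$ and $0<\omega<1$. For $\omega<0$ the sound speed is imaginary and the initial value problem is ill posed, while for $\omega=0$ and $\omega=1$ there is no sonic sphere outside the throat. Geometric units are used.

\section{Accretion onto Damour--Solodukhin wormhole}

The DSWH consists of two copies of the region $r\ge 2M$ with the metric
\begin{equation}
ds^2=-\Big(1-\frac{2M}{r}+\lambda^2\Big)d\tilde t^{\,2}+\Big(1-\frac{2M}{r}\Big)^{-1}dr^2+r^2d\Omega^2,\qquad\lambda>0 .
\end{equation}
Put $t=\sqrt{1+\lambda^2}\,\tilde t$, $m=M/(1+\lambda^2)$ and $N^2=1-2m/r$. Define $x\in\mathbb R$ by $dx=\pm dr/(N\sqrt{1-2M/r})$, with $x=0$ at the throat. Then
\begin{equation}
ds^2=N^2(-dt^2+dx^2)+r^2d\Omega^2,
\end{equation}
where $r(x)$ is smooth and even. We call $x<0$ the near side and $x>0$ the far side. As in \cite{Alencar}, the comparison is with the SBH of the same Keplerian mass $m$.

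Let $v=\tanh\theta$ be the fluid velocity in the $x$ direction measured by static observers, let $\gamma=\cosh\theta$, and let $k=\sqrt\omega$ be the sound speed. Introduce
\begin{equation}
S=4\pi r^2N^{1-1/\omega},\qquad \sigma=\rho N^{1+1/\omega},\qquad s=\sigma^{1/(1+\omega)},
\end{equation}
\begin{equation}
e=\sigma\gamma^2(1+\omega v^2),\qquad j=(1+\omega)\sigma\gamma^2v,\qquad \Pi=\sigma\gamma^2(v^2+\omega).
\end{equation}
We have $4\pi r^2N^2\rho=S\sigma$. The geometric term in the momentum equation is $4\pi r^2N^2[(p-\rho)N'/N+2pr'/r]=\omega\sigma S'$, where a prime means $d/dx$. Hence $\nabla_\mu T^\mu{}_\nu=0$ reads
\begin{equation}\label{euler}
\partial_t(Se)+\partial_x(Sj)=0,\qquad \partial_t(Sj)+\partial_x(S\Pi)=\omega\sigma S' .
\end{equation}
These are the equations of a flat duct with cross-section $S(x)$. The second law for the entropy current $\rho^{1/(1+\omega)}u^\mu$ is
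\begin{equation}\label{second}
\mu:=\partial_t(Ss\gamma)+\partial_x(Ss\gamma v)\ge0 .
\end{equation}

We call $U=(\ln\sigma,\theta)$ an \emph{admissible flow} if it satisfies (\ref{euler}) and (\ref{second}) in the sense of distributions and is locally bounded, with locally bounded variation in $x$, uniformly on bounded time intervals. Any number of shocks is allowed. Such a flow is continuous in $t$ with values in $L^1_{\rm loc}$. Along any Lipschitz curve $x=X(t)$ its one-sided limits satisfy, for almost every $t$, the jump conditions $[j]=\dot X[e]$ and $[\Pi]=\dot X[j]$. The part of the measure $\mu$ carried by the curve is $S[s\gamma(v-\dot X)]\,dt$ \cite{Dafermos,LV}.

The shape of the duct follows from
\begin{equation}
\frac{d\ln S}{dr}=\frac{2(r-r_c)}{r(r-2m)},\qquad r_c=\frac{1+3\omega}{2\omega}\,m .
\end{equation}
The inequality $r_c>2M$ is equivalent to (\ref{lc}). In that case $S$ has two equal nondegenerate minima at the points $x=\pm x_c$ where $r=r_c$, and a local maximum at the throat. For $\lambda\ge\lambda_c$ the only minimum is at the throat, and we set $x_c=0$.

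\paragraph{Steady flows.}
We require $\sigma\to\rho_\infty>0$ and $v\to0$ as $x\to-\infty$. As $x\to+\infty$, the far end is either \emph{filled}, with $\sigma\to\rho_1\in(0,\rho_\infty)$ and $v\to0$, or \emph{empty}, with $\sigma\to0$ and $v\ge0$. The accretion rate $\dot M=Sj$ is constant. It is nonzero, since otherwise $\sigma$ would be constant. It can be written as
\begin{equation}\label{rate}
\dot M=(1+\omega)SDf(v),\qquad D=\sigma\gamma^{1+1/\omega},\qquad f(v)=v(1-v^2)^{(1-\omega)/(2\omega)} .
\end{equation}
Since $d\ln f/dv=(\omega-v^2)/[\omega v(1-v^2)]$, the function $f$ has a single nondegenerate maximum on $(0,1)$, at $v=k$.

Suppose $\dot M>0$. The momentum equation becomes $(v+\omega/v)'=\omega(1-v^2)S'/(vS)$. By the chain rule, $Sf(v)$ and hence $D$ change only at jumps. A jump takes a speed $w$ to $\omega/w$ and multiplies $D$ by $Q(w)=f(w)/f(\omega/w)$, where
\begin{equation}\label{Q}
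\frac{d\ln Q}{dw}=-\frac{(1+\omega)(w^2-\omega)^2}{\omega w(1-w^2)(w^2-\omega^2)},\qquad Q(k)=1,\qquad Q(1)=0 .
\end{equation}
The entropy flux $Ss\gamma v=\dot MD^{-\omega/(1+\omega)}/(1+\omega)$ is multiplied by $Q^{-\omega/(1+\omega)}$. Thus a jump is admissible exactly when $w>k$, and $D$ never increases along the flow. Applied to the reflected flow, this also excludes $\dot M<0$ for a filled far end; for an empty one it is excluded by definition. Continuity of $j$ shows that the jump multiplies the density by
\begin{equation}\label{compr}
\mathcal C(w)=\frac{w^2-\omega^2}{\omega(1-w^2)} .
\end{equation}

A flow that stayed subsonic would have $D=\rho_\infty$ everywhere, and then $\sigma\to\rho_\infty$ at the far end. So there is a first point at which $v=k$, and $D=\rho_\infty$ up to that point. Because $D\le\rho_\infty$ and $f\le f(k)$ everywhere, Eq.~(\ref{rate}) forces this point to minimize $S$. Therefore
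\begin{equation}\label{Mdot}
\dot M=(1+\omega)\rho_\infty f(k)S_{\min},
\end{equation}
and the one-sided limits at every minimum of $S$ are $D=\rho_\infty$, $v=k$. In particular there is no shock in $x\le x_c$. There $v$ is one of the two roots $v_<\le k\le v_>$ of
\begin{equation}\label{roots}
f(v)=f(k)S_{\min}/S(x).
\end{equation}
It equals $v_<$ for $x<-x_c$, and either root can be chosen on $(-x_c,x_c)$.

For $x>x_c$ the function $S$ increases, so a subsonic flow stays subsonic and there is at most one shock. The flow must leave $x_c$ along $v_>$, since $v_<$ again gives $\sigma\to\rho_\infty$. Without a shock the far end is empty. With a shock at $x_s$ we get $\rho_1=\rho_\infty Q(v_>(x_s))$, which fixes $x_s$ uniquely by (\ref{Q}). Hence \emph{for given boundary conditions there are exactly two steady flows if $\lambda<\lambda_c$, and exactly one if $\lambda\ge\lambda_c$.}

Let $U_*$ be the steady flow with an empty far end and $v_*=v_>$ for all $x>-x_c$. Starred quantities refer to this flow. It is locally Lipschitz, because $v_*$ is a smooth function of $\pm\sqrt{1-S_{\min}/S}$. The SBH has the same functions $N(r)$ and $S(r)$. For $\lambda\le\lambda_c$ it also has the same $S_{\min}$, so $\rho(r)$ and $v(r)$ on the near side are exactly the Michel profiles. This is the degeneracy found in \cite{Alencar}. For $\lambda>\lambda_c$ the rate (\ref{Mdot}) exceeds the Michel rate and the profiles differ.

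\paragraph{Distance from the steady flow.}
Let $T=(1+\omega)\rho_\infty^{\omega/(1+\omega)}$ be the temperature at the near end, so that $Ts_*=(1+\omega)\sigma_*\gamma_*$. We use the relative entropy of Dafermos and DiPerna \cite{Dafermos}, known in relativistic hydrodynamics as the information current \cite{GAH}:
\begin{equation}
\eta=\gamma_*^2(e-v_*j+\omega\sigma_*)-Ts\gamma,\qquad
q=\gamma_*^2(j-v_*\Pi+\omega v_*\sigma_*)-Ts\gamma v .
\end{equation}
With $z=\sigma/\sigma_*$, $\delta=\theta-\theta_*$ and $\phi(Z)=Z+\omega-(1+\omega)Z^{1/(1+\omega)}$, substitution gives
\begin{align}
&\eta\pm q=\gamma_*\sigma_*\exp(\pm\theta_*)\,G(z,\pm\delta),\\
&G(z,\delta)=z\exp(\delta)\big[\cosh\delta+\omega\sinh\delta-\exp(\omega\delta)\big]+\phi\big(z\exp[(1+\omega)\delta]\big).\nonumber
\end{align}
The square bracket in the first term is nonnegative by convexity of the exponential. The function $\phi$ is nonnegative, and bounded away from zero outside any neighbourhood of $Z=1$. Hence $|q|\le\eta$, and $\eta$ is bounded away from zero outside any neighbourhood of $U_*$, locally uniformly in $x$. We measure the size of a perturbation by
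\begin{equation}
R(t)=\int_{-\infty}^{\infty}S\eta\,dx .
\end{equation}

With $y=k\ln z/(1+\omega)$, the quadratic part of $G$ is $\frac12(1+\omega)(y^2+\delta^2+2ky\delta)$. So $\eta$ is comparable to $|U-U_*|^2$ near $U_*$, and $G(z,\delta)/G(z,-\delta)\ge(1-k)/(1+k)-o(1)$. Equivalently, $q/\eta\ge(v_*-k)/(1-kv_*)-o(1)$ as $U\to U_*$. Setting $\beta(x)=v_*(x)-k$, we obtain, locally uniformly on $|x|<x_c$ where $\beta>0$,
\begin{equation}\label{qeta}
q\ge\beta\eta\qquad\text{for $U$ close enough to $U_*$.}
\end{equation}

Since $S\gamma_*^2v_*\sigma_*$ is constant, Eqs.~(\ref{euler}) and (\ref{second}) give
\[
\partial_t(S\eta)+\partial_x(Sq)+T\mu=(\gamma_*^2)'Sj-(\gamma_*^2v_*)'S\Pi-\gamma_*^2v_*\omega\sigma S' .
\]
By (\ref{roots}), $\omega v_*S'=(v_*^2-\omega)S\theta_*'$. The right side is therefore $S\theta_*'[j\sinh2\theta_*-\Pi\cosh2\theta_*+\sigma\gamma_*^2(\omega-v_*^2)]$. Inserting $2j=(1+\omega)\sigma\sinh2\theta$ and $2\Pi=\sigma[(1+\omega)\cosh2\theta-1+\omega]$, we find
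\begin{equation}\label{rel}
\partial_t(S\eta)+\partial_x(Sq)=-T\mu-(1+\omega)S\sigma\,\theta_*'\sinh^2\delta .
\end{equation}
On bounded regions the last term is at most a constant times $S\eta$. Integrating over a backward light cone, and using $|q|\le\eta$ and Gronwall's inequality, shows that a perturbation of $U_*$ spreads no faster than light. The same proof applies to any shock-free part of a steady flow, with $\rho_\infty$ replaced by its value of $D$.

\paragraph{Existence of perturbed flows.}
Data of locally bounded variation that are steady outside a bounded interval generate an admissible flow for all $t\ge0$. To see this, use the variables $\tilde U=(\ln(S\sigma),\theta)$, in which (\ref{euler}) is the planar special-relativistic Euler system with a source. For the source-free system, Smoller and Temple \cite{ST} proved that every Riemann problem is solvable and that the total variation of the logarithm of the density does not increase in Glimm's scheme, for data of any size.

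In a Riemann solution, let $\alpha_1$ and $\alpha_2$ be the increments of $\ln(S\sigma)$ from the left and right states to the middle state. Then $\Delta\tilde U=(\alpha_1-\alpha_2,\,-\psi(\alpha_1)-\psi(\alpha_2))$. Here $\psi=k\alpha/(1+\omega)$ for a rarefaction ($\alpha\le0$), and $\sinh\psi=2k\sinh(\alpha/2)/(1+\omega)$ for a shock. Since $k/(1+\omega)\le d\psi/d\alpha\le1/2$, the strength $|\alpha_1|+|\alpha_2|$ is a Lipschitz function of $\Delta\tilde U$ and is comparable to $|\Delta\tilde U|$. The source alone gives
\[
\frac{d\tilde U}{dt}=\frac{S'}{S}\,\frac{\omega}{1-\omega v^2}\Big(-2v,\ \frac{1+\omega v^2}{1+\omega}\Big),
\]
which is bounded and globally Lipschitz in $\tilde U$.

Fix a time interval. Outside a large interval of $x$, cut off $S'/S$ and make the data constant. After each Glimm step insert a source step, as in \cite{DH}. This increases the total strength $V$ by at most ${\rm const}\cdot(V+1)\Delta t$. Thus $V$ and $\sup|\tilde U|$ are bounded independently of the mesh, and the compactness and consistency argument of the scheme \cite{Glimm,DH} yields an entropy solution. By finite propagation speed it stays steady between the light cones of the perturbation and of the cutoff, so the cutoff can be removed. Repeating the construction covers all $t\ge0$. Uniqueness is not needed, since what follows holds for every admissible flow.

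\paragraph{A decreasing free energy.}
For the rest of this section let $0<\lambda<\lambda_c$. Consider the Helmholtz free energy at temperature $(1+\omega)T$ and its flux,
\begin{equation}
h=e-(1+\omega)Ts\gamma,\qquad g=j-(1+\omega)Ts\gamma v .
\end{equation}
They satisfy
\begin{equation}\label{free}
\partial_t\big(S(h-h_*)\big)+\partial_x\big(S(g-g_*)\big)=-(1+\omega)T\mu .
\end{equation}
This temperature is chosen because it gives
\begin{equation}\label{g}
g=(1+\omega)\rho_\infty f(v)\,\big[\phi(D/\rho_\infty)-\omega\big].
\end{equation}
Among all states with $v\ge0$, the flux $g$ is therefore smallest at the sonic state $U_*(x_c)$.

To allow for backflow as well, we add the relative entropy of the far wind. For a perturbation of bounded support define
\begin{equation}\label{L}
L(t)=\int_{-\infty}^{x_c}S(h-h_*)\,dx+(1-\omega)\int_{x_c}^{\infty}S\eta\,dx .
\end{equation}
At $x=x_c$ we have $\gamma_*^2=1/(1-\omega)$, $Ts_*\gamma_*v_*=j_*$ and $2\omega j_*=(1+\omega)k\Pi_*$. With $\xi=s\gamma v/(s_*\gamma_*v_*)$, the net flux there is
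\begin{equation}\label{junction}
(1-\omega)q-(g-g_*)=-k\Pi_*\Big[\frac{\Pi}{\Pi_*}-1-(1+\omega)(\xi-1)\Big].
\end{equation}
Writing $u=\gamma v$, we have $\Pi/|su|^{1+\omega}=(1+\omega)|u|^{1-\omega}+\omega|u|^{-1-\omega}$. This is smallest at the sonic value $u^2=\omega/(1-\omega)$. Hence
\[
\Pi/\Pi_*\ge|\xi|^{1+\omega}\ge1+(1+\omega)(\xi-1),
\]
and (\ref{junction}) is nonpositive for \emph{every} state. Now integrate (\ref{free}) over $x<x_c$, and (\ref{rel}) over $x\ge x_c$, where $\theta_*'\ge0$. Both boundary fluxes involve the limit of $U$ from the left at $x_c$, so
\begin{equation}\label{mono}
L(t)\le L(0)-T\mu\big((0,t)\times(-\infty,x_c)\big).
\end{equation}

The density $h$ is bounded below. Indeed $e\ge(s\gamma)^{1+\omega}$, and minimizing over $s\gamma$ gives $h\ge-\omega(1+\omega)^{1+1/\omega}\rho_\infty$. Therefore, on $|x|\le x_c$,
\begin{equation}\label{K}
S(h_*-h)\le K:=\max_{|x|\le x_c}S\big[h_*+\omega(1+\omega)^{1+1/\omega}\rho_\infty\big].
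\end{equation}

\paragraph{The front of a disturbance.}
Suppose that initially $U=U_*$ for $x\le X_0$, where $|X_0|<x_c$. We construct a Lipschitz curve $X(t)$, the \emph{front}, such that $X(0)=X_0$ and $U=U_*$ for $x<X(t)$. The construction adapts the method of shifts of Leger and Vasseur \cite{LV}.

Let $\eta_n$ and $q_n$ be the averages of $S\eta$ and $Sq$ over $[X_n,X_n+1/n]$, where $X_n(t)$ solves
\begin{equation}\label{ode}
\dot X_n=\frac{q_n+\beta(X_n)/n}{\eta_n+1/n},\qquad X_n(0)=X_0-\frac1n .
\end{equation}
The right side is continuous, locally Lipschitz in $X_n$ and at most $1$ in modulus. Let $\chi_n$ equal $1$ to the left of this interval and $0$ to its right, and be linear on it. The integral $I_n=\int\chi_nS\eta\,dx$ vanishes at $t=0$. On any bounded time interval, Eq.~(\ref{rel}) gives
\[
\dot I_n\le\dot X_n\eta_n-q_n+CI_n=\frac{\beta(X_n)-\dot X_n}{n}+CI_n\le\frac2n+CI_n ,
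\]
with $C$ independent of $n$. Hence $I_n\to0$. Along a subsequence, $X_n\to X$ locally uniformly and $\dot X_n\to\dot X$ weakly. It follows that $|\dot X|\le1$ and that $U=U_*$ for $x<X(t)$.

Consider the times at which $|X|<x_c$ and $U(t,\cdot)$ has no jump at $X(t)$. At such a time, (\ref{qeta}) holds on $[X_n,X_n+1/n]$ for large $n$, so $\liminf\dot X_n\ge\beta(X)$ by (\ref{ode}). Fatou's lemma gives $\dot X\ge\beta(X)$ at almost all of these times.

Consequently, at almost every time with $|X|<x_c$ and $\dot X<\beta(X)$, the front is a true discontinuity with upstream state $U_*$. Its speed is not $-1$, because $e+j$ and $j+\Pi$ would then be continuous, and they determine $U$. In its own rest frame it is a jump of the kind described by (\ref{Q}) and (\ref{compr}), with upstream speed
\begin{equation}\label{w}
w=\frac{v_*-\dot X}{1-v_*\dot X},\qquad
w-k=\frac{\beta-(1-kv_*)\dot X}{1-v_*\dot X}\ge\frac{1-k}{2}\,(\beta-\dot X).
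\end{equation}
Let $P(t)\ge0$ be $T$ times the rate of entropy production on the front. Since $TSs_*\gamma_*v_*=\dot M$, at these times
\[
P=\dot M\Big(1-\frac{\dot X}{v_*}\Big)\Big[Q(w)^{-\omega/(1+\omega)}-1\Big].
\]
The factor in round brackets is at least $k$, because $\dot X<v_*-k$. Eq.~(\ref{Q}) gives $-\ln Q\ge\frac43(1+\omega)(w-k)^3$, so the square bracket is at least $\frac43\omega(w-k)^3$. Using (\ref{w}), we conclude that for almost every $t$ with $|X|<x_c$,
\begin{equation}\label{P}
P\ge b\,\max\{\beta(X)-\dot X,\,0\}^3,\qquad b=\tfrac16k^3(1-k)^3\dot M .
\end{equation}
Thus the front is either carried downstream or produces entropy, whatever the flow behind it does.

\section{Results}

A flow with $L<0$ cannot be swept out through the far sonic sphere, and it cannot produce an unlimited amount of entropy between the two sonic spheres. Its front must therefore travel upstream.

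\medskip\noindent
\textbf{Theorem.} \emph{Let $0<\omega<1$ and $0<\lambda<\lambda_c$. Let $U$ be an admissible flow that initially differs from $U_*$ only on a bounded subset of $[X_0,\infty)$, where $|X_0|<x_c$, and suppose that $\varepsilon=-L(0)>0$.}
\begin{enumerate}
\item[(a)] \emph{The front reaches every $x_1\in(-x_c,X_0)$, and it first does so at a time}
\begin{equation}\label{time}
t_1\le\max\Big\{\frac2\kappa\ln\frac{2Kx_c}{\varepsilon},\ \frac{4K^3}{b\kappa^3\varepsilon^2}\Big\},\qquad
\kappa=\inf_{x_1\le x<x_c}\frac{\beta(x)}{x_c-x}>0 .
\end{equation}
\item[(b)] \emph{It crosses almost every $x\in(-x_c,X_0)$ as a shock that multiplies the density by more than $\mathcal C(v_*(x))>1$.}
\item[(c)] \emph{$R(t_1)$ exceeds a positive constant that depends only on $x_1$, $X_0$ and the steady flow.}
\item[(d)] \emph{The front either reaches the near sonic sphere $x=-x_c$ in finite time or tends to it as $t\to\infty$.}
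\end{enumerate}

\noindent\emph{Proof.} By (\ref{mono}), $L(t)\le-\varepsilon$. Hence $X(t)<x_c$ at all times, for otherwise the first integral in (\ref{L}) would vanish and $L$ would be nonnegative. Put $\ell=x_c-X$ and $E(t)=\varepsilon+\int_0^tP\,dt$. As long as $X\ge-x_c$, Eqs.~(\ref{mono}) and (\ref{K}) give
\begin{equation}\label{E}
\varepsilon\le E(t)\le-L(t)\le K\ell(t)\le2Kx_c .
\end{equation}

(a) The extrema of $S$ at $x_c$ and of $f$ at $k$ are nondegenerate. So $\beta$ vanishes linearly at $x_c$, and $\kappa>0$. Until the front reaches $x_1$, Eq.~(\ref{P}) gives
\[
\kappa\ell+\dot\ell\le\beta-\dot X\le(\dot E/b)^{1/3}.
\]
Dividing by $\ell$ and using $\ell\ge E/K$, we get $\kappa+\dot\ell/\ell\le K[\dot E/(bE^3)]^{1/3}$. We integrate this, apply H\"older's inequality with $\int\dot EE^{-3}dt\le1/(2\varepsilon^2)$, and use $\ell(t)/\ell(0)\ge\varepsilon/(2Kx_c)$. The result is
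\[
\kappa t\le\ln\frac{2Kx_c}{\varepsilon}+\frac{K\,t^{2/3}}{(2b\varepsilon^2)^{1/3}} .
\]
One of the two terms on the right is at least $\kappa t/2$, which proves (\ref{time}).

(b) A Lipschitz function maps null sets, and the set where its derivative vanishes, to null sets. So for almost every $x$, the first passage through $x$ occurs at a time when $\dot X<0$ and the front is a shock. Then $w>v_*$ by (\ref{w}). The function $\mathcal C$ is increasing and $\mathcal C(k)=1$.

(c) Eq.~(\ref{P}) implies $P\ge-3b\beta(X)^2\dot X$. Hence
\begin{equation}\label{cost}
-L(t_1)\ge E(t_1)\ge3b\int_{x_1}^{X_0}\beta^2\,dx .
\end{equation}
On $|x|\le x_c$ we have $h_*-h\le{\rm const}\cdot\sqrt\eta$ for all states. Near $U_*$ this holds because $\eta$ is comparable to $|U-U_*|^2$. Elsewhere it holds because $\eta$ is bounded away from zero and $h$ is bounded below. The Cauchy--Schwarz inequality gives $-L(t_1)\le{\rm const}\cdot\sqrt{R(t_1)}$, and (c) follows from (\ref{cost}).

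(d) Suppose $X>-x_c$ for all $t$. The argument for (a) can be restarted at any time, so $\liminf X=-x_c$. If $X$ did not converge, it would cross a fixed interval in the upstream direction infinitely often. As in (\ref{cost}), each crossing adds at least a fixed positive amount to $E$, which contradicts (\ref{E}). \hfill$\square$

\medskip
The hypothesis $L(0)<0$ is met by arbitrarily small smooth perturbations. Take $\theta=\theta_*$ and $\sigma=(1+a\zeta)\sigma_*$, where $\zeta\ge0$ is any nonzero smooth function supported in $(X_0,x_c)$. Since $Ts_*\gamma_*=e_*+\omega\sigma_*$,
\[
h-h_*=a\zeta e_*-(1+\omega)(e_*+\omega\sigma_*)\big[(1+a\zeta)^{1/(1+\omega)}-1\big]=-a\omega\sigma_*\zeta+O(a^2).
\]
For small $a>0$ we thus have $\varepsilon=a\omega\int S\sigma_*\zeta\,dx+O(a^2)>0$, while $R(0)=O(a^2)$. By (c), the flow $U_*$ is unstable.

We may take $X_0>0$, so that the density excess lies entirely behind the throat. In linear theory it could never affect the near side, since both characteristic speeds $(v_*\pm k)/(1\pm kv_*)$ are positive on $|x|<x_c$. By (b), it nevertheless sends a shock of finite strength through all radii $2M<r<r_c$ of the near side.

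Table~1 gives the lower bound (b) at the throat for radiation, $\omega=1/3$. In this case $r_c=3m$ and $\lambda_c=1/\sqrt2$, and Eq.~(\ref{roots}) at the throat is the cubic $v(1-v^2)=3\sqrt3\,\lambda^2/[2(1+\lambda^2)^3]$. For any $\omega$, Eq.~(\ref{roots}) gives $1-v_*(0)^2\propto\lambda^2$ as $\lambda\to0$, so the bound grows like $\lambda^{-2}$.

\begin{table}[ht]
\centering
\caption{Inflow speed at the throat and lower bound on the compression produced there by the returning shock, for $\omega=1/3$.}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$\lambda$ & $v_*(0)$ & $\mathcal C(v_*(0))$\\ \hline
$0.1$ & $0.987$ & $101$\\
$0.2$ & $0.950$ & $24.4$\\
$0.5$ & $0.743$ & $2.96$\\
$0.6$ & $0.662$ & $1.75$\\ \hline
\end{tabular}
\end{table}

The range of $\lambda$ in the theorem is sharp. For $\lambda\ge\lambda_c$ the flow $U_*$ accelerates everywhere, so $\theta_*'\ge0$. The last term of (\ref{rel}) then has the favourable sign, as in the known stability proofs for rarefaction waves \cite{CFL}. Hence $R(t)\le R(0)$ for radial perturbations of bounded support and any amplitude. We saw in Section~2 that the Michel profiles are reproduced only for $\lambda\le\lambda_c$. Therefore, \emph{with an empty far end, a steady flow that equals the Michel flow down to the throat and is radially stable with respect to $R$ exists if and only if $\lambda=\lambda_c$.}

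Filling the far end does not remove the instability. For $\lambda<\lambda_c$, a steady flow that equals the Michel flow on the near side has the rate (\ref{Mdot}). It therefore has no shock in $x\le x_c$ and coincides with $U_*$ there, whatever the density at the far end. Perturb it by the same density excess, and keep only the first integral in (\ref{L}). By (\ref{free}) and (\ref{g}), inequality (\ref{mono}) remains valid as long as $v\ge0$ at $x_c$, and so does the proof of (a) and (b). Thus, within the time (\ref{time}), either the shock reaches $x_1$ or the flow through the far sonic sphere reverses. In both cases $\sup|U-U_*|$ over $x<x_c$ exceeds a positive constant independent of $a$.

\section{Conclusions}

We have studied spherical accretion of a fluid with $p=\omega\rho$, $0<\omega<1$, through the whole DSWH, allowing for shocks and time dependence. The agreement with the SBH reported in \cite{YKB} and made exact in \cite{Alencar} belongs to one of two steady flows, and that flow is nonlinearly unstable whenever the sonic sphere lies outside the throat. With an empty far end, exact and radially stable mimicry occurs only at $\lambda=\lambda_c$. This is $1/\sqrt2$ for radiation, and $\lambda=1$ requires $\omega=1/5$. The instability acts inside the sonic sphere: the near-side flow at $r>r_c$ remains exactly the Michel flow until the front arrives there, if it ever does.

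The geometry enters the proof only through the shape of $S(x)$. The theorem therefore holds for any smooth reflection-symmetric static wormhole in which the areal radius $r$ grows without bound away from the throat, with $dr/dx\ne0$ there, $g_{tt}=-(1-2m/r)$, and the throat radius lies between $2m$ and $r_c$. Simpson--Visser wormholes \cite{SV} in that range are examples.

The bound (\ref{time}) is not claimed to be optimal, and it grows without limit as $\lambda\to0$. It is thus consistent with the observation of \cite{DS} that a wormhole with tiny $\lambda$ can pass for a black hole over a finite time. We have also not proved that the flow behind the shock becomes steady. If it does, with the front at rest on the sonic sphere, the remaining candidate is the second flow of Section~2, which is subsonic at the throat and unlike the Michel flow at every $r<r_c$.

\end{document}
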